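\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{table}{section}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uZ}{\underline{\mathbb{Z}}}
\newcommand{\uB}{\underline{B}}
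\newcommand{\uH}{\underline{H}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uP}{\underline{P}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uPhi}{\underline{\Phi}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Indecomposable summands in equivariant cohomology]{Indecomposable summands in equivariant cohomology with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the $RO(C_{p^n})$-graded cohomology of a point with constant integer coefficients into indecomposable Mackey functors, for every $p$, every $n$ and every degree. For odd $p$ we list all the indecomposables which occur. They are indexed by explicit labelled trees. We also replace the numerical hypothesis in the inductive formula of Basu and Ghosh by a necessary and sufficient condition.
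\end{abstract}

\maketitle

\section{Introduction}
Ordinary cohomology for a finite group $G$ is graded over the real representation ring $RO(G)$, and its value in each degree is a Mackey functor. Even for cyclic groups there is no simple list of the indecomposable Mackey functors. Thus, after the groups and the maps between them have been found, there remains the problem of deciding which extensions split, and what the resulting pieces are.

For the constant Mackey functor $\uZ$, the cohomology of a point is due to Stong and Lewis \cite{Lew88} over $C_p$, and to Zeng, Georgakopoulos and Yan \cite{Zen17,Geo19,Yan22} over $C_{p^2}$. Over $C_{p^n}$, Basu and Ghosh \cite[Theorem A]{BG21} reduce the degree $\alpha$ to the group $C_{p^{n-1}}$ provided that $|\alpha^{C_p}|\le 2-2n$ or $|\alpha^{C_p}|\ge 2n$. They also find a Mackey functor over $C_{p^3}$ which is not a sum of the standard ones $\uZ_I$ and $\uB_{J,I}$. Further regions are computed in \cite{HHR17,SY25,BD24,DH26}. Ayala, Mazel-Gee and Rozenblyum \cite{AMR21} give chain complexes for all degrees when $p$ is odd, and Zhang \cite{Zha26} has recently given formulas for the groups, restrictions, transfers, products and norms for all cyclic groups. Dugger and Hazel \cite[\S 1]{DH26} point out that no simple description of the Mackey functors by basic building blocks is known outside the positive and negative cones. To our knowledge, the indecomposable summands have not been determined for any $n\ge 3$.

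In this paper we determine them. Call $\alpha\in RO(C_{p^n})$ \emph{orientable} if the dimensions $d_k=|\alpha^{C_{p^k}}|$ all have the same parity. This is automatic for odd $p$. The \emph{walk} of such an $\alpha$ is the sequence $s_0,\dots,s_n$ given by
\begin{equation}\label{walk}
s_0=0,\qquad s_k-s_{k-1}=\begin{cases}(d_k-1)/2&\text{if $|\alpha|$ is odd,}\\ 1-d_k/2&\text{if $|\alpha|$ is even.}\end{cases}
\end{equation}
A \emph{valley} at height $h\in\Z$ is a maximal non-empty interval $C$ of indices $k$ with $s_k\le h$. Its \emph{depth} is $\max_{k\in C}(h-s_k)$, and its \emph{label} is $\max_{k\in C}(k+h-s_k)$. Valleys merge as $h$ increases, and those of label less than $n$ form a forest. We \emph{prune} it by detaching a valley from its parent whenever another child of that parent has depth and label at least as large. The treatment of the valleys containing $0$ depends on $|\alpha|$ (see Table \ref{main-tab} and Definition \ref{prune}).

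\begin{thma}
For every orientable $\alpha$, the Mackey functor $\uH^\alpha_{C_{p^n}}(S^0;\uZ)$ is a direct sum of explicit indecomposable Mackey functors, one for each tree of the pruned forest of $\alpha$. (see Theorems \ref{formula} and \ref{decomp})
\end{thma}

There is no hypothesis on the size of any fixed point dimension, and the pruned forest does not depend on $p$. The non-orientable degrees at $p=2$ are decomposed in Proposition \ref{two}. We next identify the trees that appear by a few inequalities, and call them admissible.

\begin{thmb}
The indecomposable summands in orientable degrees are exactly the finite Mackey functors $\uM(T)$ and $\uM(T)^E$ for admissible trees $T$, and the rank one Mackey functors $\uN(T)$ for admissible pointed trees $T$. In each of the three families, different trees give non-isomorphic Mackey functors. (see Theorem \ref{list})
\end{thmb}

It follows that, in orientable degrees, the example of Basu and Ghosh is the only non-standard summand over $C_{p^3}$, and that there are exactly nine over $C_{p^4}$. From $n=4$ onwards there are also finite ones. The largest number of generators needed for the top group of a finite indecomposable summand is exactly $\lfloor n/2\rfloor$ for $n\geq 2$. Finally, we find the precise range of the inductive formula.

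\begin{thmc}
Each of the formulas of \cite[Theorem A]{BG21} holds if and only if an explicit condition on the walk is satisfied. The condition asks for the existence of an index $k$ with certain properties, and the bounds of \cite{BG21} are the case $k=1$. (see Table \ref{ind-tab})
\end{thmc}

Two ingredients are borrowed. The exact sequence of Proposition \ref{descent} is a form of the gluing of Tate squares in \cite{AMR21} and \cite{Zha26}. The algebra of labelled trees is that of the simply presented valuated groups of Hunter, Richman and Walker \cite{HRW77}, and it has a parallel for rooted tree quivers and the merge trees of persistent homology \cite{Kin10,BBS24}. We prove what we need of both.

\begin{mysubsection}{Organization}
Section \ref{eqcoh} recalls the positive cone and derives an exact sequence from it. Section \ref{forests} attaches $\uZ$-modules to labelled forests and decides when they split. Theorems A and C are proved in Section \ref{comp}. Section \ref{ext} contains Theorem B, examples, and the prime $2$.
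\end{mysubsection}

\begin{notation}
We write $G=C_{p^n}$ with $n\geq 1$, and $G_m$ for its subgroup of order $p^m$. The representation $\lambda_i$, $0\le i<n$, is the plane on which a fixed generator $g$ rotates by $2\pi/p^{n-i}$. We abbreviate $\uH^\alpha_G(S^0;\uZ)$ to $\uH^\alpha$, and $\uM(G/G_m)$ to $\uM(G_m)$. For an integer $e$, put $e^+=\max(e,0)$ and $e^-=\max(-e,0)$.
\end{notation}

\section{Preliminaries on equivariant cohomology}\label{eqcoh}
Until \S\ref{primetwo}, all Weyl group actions will be trivial. A $\uZ$-module with trivial actions is a sequence of Abelian groups $\uM(G_m)$, with maps $\res$ and $\tr$ between consecutive terms whose two composites are multiplication by $p$. If the groups are finite, we write $\uM^E$ for the levelwise dual $\Hom(\uM,\Q/\Z)$, in which restrictions and transfers exchange roles.

We use the standard examples of \cite[\S 3]{BG21}. For $I\subseteq\ov n=\{1,\dots,n\}$, the module $\uZ_I$ is $\Z$ at each level, and its restriction from $G_m$ to $G_{m-1}$ is $p$ for $m\in I$ and $1$ otherwise. Thus $\uZ_\emptyset=\uZ$, and we put $\uZ^\ast=\uZ_{\ov n}$. For $I\subseteq J$, the module $\uB_{J,I}$ is the cokernel of the map $\uZ_J\to\uZ_I$ which is the identity at $G_0$. For $0\le k\le n$, let $\uB_k$ be the quotient of $\uZ$ with
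\[\uB_k(G_m)=\Z/p^{(m-k)^+}.\]
Note that $\uB_n=0$.

Smashing with $H\uZ$ identifies the spheres of two rotation representations with the same kernel \cite[Proposition 4.25]{Zen17}. We may therefore assume that an orientable degree has the form $\alpha=c+\sum_i m_i\lambda_i$. Then $d_k=c+2\sum_{i\ge k}m_i$, and every sequence $d_0,\dots,d_n$ of constant parity arises.

\begin{mysubsection}{The positive cone}\label{cone}
Let $a_i$ and $u_i$ be the Euler and orientation classes, of degrees $\lambda_i$ and $\lambda_i-2$. The restriction of $u_i$ to $G_i$ is a unit, and
\begin{equation}\label{gold}
u_ia_j=p^{j-i}u_ja_i\qquad (i<j).
\end{equation}
Let $V=\lambda_{i_1}+\dots+\lambda_{i_r}$ with $i_1\ge\dots\ge i_r$. Then
\begin{equation}\label{poscone}
\uH^{V-2j}\cong\begin{cases}\uB_{i_{j+1}}&\text{if }0\le j<r,\\ \uZ&\text{if }j=r,\end{cases}
\end{equation}
generated by $u_{i_1}\cdots u_{i_j}a_{i_{j+1}}\cdots a_{i_r}$, and $\uH^{V-c}=0$ for all other integers $c$. For these facts see \cite{HHR17}, and also \cite{SY25,BD24}, which cover $p=2$.
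\end{mysubsection}

The following sequence is obtained by localizing the positive cone. Compare \cite{AMR21} and the Tate compression diagram of \cite{Zha26}.

\begin{prop}\label{descent}
Suppose that $|\beta^{G_k}|=2e_k$ with $e_k\in \Z$, for $0\le k\le n$. There is an exact sequence
\[0\to\uH^\beta\to\bigoplus_{k=0}^n\uX_k\,\xi_k\xrightarrow{\ \partial\ }\bigoplus_{k=0}^n\uB_k\,\eta_k\to\uH^{\beta+1}\to0,\]
where $\xi_k$ and $\eta_k$ name the generators, and
\[\uX_0=\begin{cases}\uB_0&e_0>0,\\ \uZ&e_0=0,\\ 0&e_0<0,\end{cases}\qquad
\uX_k=\begin{cases}\uB_k&e_k>0,\\ \uB_{k-1}&e_k\le0\end{cases}\quad(k\ge1).\]
We have $\partial\xi_0=\eta_0$ if $e_0\ge0$, and $\partial\xi_k=p^{e_k^-}\eta_k-p^{e_k^+}\eta_{k-1}$ for $k\ge1$.
\end{prop}
\begin{proof}
Consider the localizations
\[Z_k=H\uZ[a_0^{-1},\dots,a_{k-1}^{-1}],\qquad X_k=Z_k[u_k^{-1},\dots,u_{n-1}^{-1}]\qquad(0\le k\le n),\]
and $Y_k=X_k[a_k^{-1}]=X_{k+1}[u_k^{-1}]$ for $k<n$.

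We first check that inverting $u_k$ inverts $u_j$ for $j>k$. By \eqref{poscone}, the cofibre of $u_j\colon S^2\wedge H\uZ\to S^{\lambda_j}\wedge H\uZ$ is $H\uB_j$. Its restriction to $G_k$ is contractible, so $S^{N(\lambda_k-2)}\wedge H\uB_j\simeq\Sigma^{-2N}H\uB_j$. Letting $N$ grow gives $H\uB_j[u_k^{-1}]\simeq\ast$. Hence $X_k=Z_k[u_k^{-1}]$ and $Y_k=Z_{k+1}[u_k^{-1}]$ for $k<n$.

The fibre of $Z_k\to Z_{k+1}$ is $S(\infty\lambda_k)_+\wedge Z_k$. The cells of $S(\infty\lambda_k)$ have type $G/G_k$, so $u_k$ acts invertibly on this fibre. Therefore $Z_k$ is the homotopy pullback of $X_k\to Y_k\leftarrow Z_{k+1}$. The second map factors through the localization $X_{k+1}$. As $Z_0=H\uZ$ and $Z_n=X_n$, these squares combine to a fibre sequence
\begin{equation}\label{fibre}
H\uZ\to\bigvee_{k=0}^nX_k\to\bigvee_{k=0}^{n-1}Y_k,
\end{equation}
in which the map to $Y_k$ is the difference of the localization maps from $X_k$ and $X_{k+1}$.

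Put $t_k=a_k/u_k$. For an integer $d$, the Mackey functor $\upi_{-d}X_k$ is the colimit over $N$ of $\uH^{N(\lambda_0+\dots+\lambda_{n-1})-2N(n-k)+d}$. It vanishes for odd $d$. For $d=2e$, apply \eqref{poscone} with $j=N(n-k)-e$. For large $N$ the maps in the colimit carry generator to generator, and we get
\[\upi_{-2e}X_k=\uB_k\,t_k^e\quad(e>0,\ k<n),\qquad \upi_{-2e}X_k=\uB_{k-1}\,t_{k-1}^e\quad(e\le0,\ k>0).\]
In the remaining cases it is zero, except that $\upi_0X_0=\uZ$. Inverting $t_k$ shows that $\upi_\ast Y_k$ is even, with $\upi_{-2e}Y_k=\uB_k\,t_k^e$ for every $e$.

Write $\beta=2e_n+\sum m_i\lambda_i$, so that $m_k=e_k-e_{k+1}$. The class $w_k=\prod_{i<k}a_i^{m_i}\prod_{i\ge k}u_i^{m_i}$ is a unit of $X_k$ of degree $\beta-2e_k$. Thus $\upi_{-\beta}X_k\cong\uX_k$, and we let $\xi_k$ be $w_k$ times the generator above. Similarly $\upi_{-\beta}Y_k\cong\uB_k$ is generated by
\[\eta_k=w_kt_k^{e_k}=w_{k+1}t_k^{e_{k+1}},\]
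and $X_k$, $Y_k$ have no homotopy in the degrees $-\beta\pm1$. For $0<k<n$, \eqref{gold} reads $t_k\cdot t_{k-1}^{-1}=p$ in $X_k$. So the images of $\xi_k$ in $Y_{k-1}$ and $Y_k$ are $p^{e_k}\eta_{k-1}$ and $\eta_k$ if $e_k>0$, and they are $\eta_{k-1}$ and $p^{-e_k}\eta_k$ if $e_k\le0$. The formulas for $k=0,n$ are immediate, using $\eta_n=0$ and $p\eta_{n-1}=0$. The long exact sequence of \eqref{fibre} now gives the result.
\end{proof}

\section{$\uZ$-modules \& labelled forests}\label{forests}
In this section we construct the Mackey functors appearing in Theorems A and B. The statements about unpointed trees are versions of results on valuated groups in \cite{HRW77}. The pointed versions are needed when $|\alpha|=0$.

\begin{defn}
A \emph{forest} is a finite set $F$ of nodes, with a partially defined parent map $x\mapsto\hat x$ and labels $\ell\colon F\to\{0,\dots,n-1\}$ such that $\ell(\hat x)>\ell(x)$. A node without a parent is a \emph{root}, a node without children is a \emph{leaf}, and two distinct nodes with a common parent are \emph{siblings}. A \emph{tree} is a forest with one root. We write $T_x$ for the tree formed by $x$ and its descendants. The \emph{depth} $\delta(x)$ is the largest number of edges on a downward path from $x$.

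A \emph{pointed forest} has in addition a distinguished node $\ast$. We allow this node to be absent, and then write $\ast=0$. The \emph{spine} consists of $\ast$ and its ancestors, and $F^\circ$ is its complement. A \emph{pointed tree} is either a tree with a distinguished node, or is empty. An unpointed forest has empty spine.
\end{defn}

Let $M(F)$ be the Abelian group generated by the nodes, with relations $px=\hat x$, where $\hat x=0$ for a root. The relation matrix is triangular, so $M(F)$ has order $p^{|F|}$. By carrying, every element can be written as $\sum c_xx$ with $0\le c_x<p$, and by counting this expression is unique. Call $U\subseteq F$ \emph{closed} if it contains the parents of its nodes. The subgroup $\gen U$ then consists of the expressions supported on $U$. For closed $U$ and $U'$ we obtain
\begin{equation}\label{lattice}
\gen U\cap\gen{U'}=\gen{U\cap U'},\qquad p\gen U=\gen{\hat U},\qquad M(F)/\gen U=M(F\setminus U),
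\end{equation}
where $\hat U$ is the closed set of parents of nodes of $U$.

\begin{defn}\label{MN}
Put $F_{\ge m}=\{x:\ell(x)\ge m\}$. The $\uZ$-module $\uM(F)$ is given by
\[\uM(F)(G_m)=M(F)/\gen{F_{\ge m}}.\]
Restrictions are the projections, and transfers are induced by multiplication by $p$. For pointed $F$, the $\uZ$-module $\uN(F)$ is given by
\[\uN(F)(G_m)=\{(\phi,q)\in\Hom(M(F),\Q/\Z)\times\Q:\ \phi(F_{\ge m})=0,\ \phi(\ast)\equiv q \bmod \Z\}.\]
Here transfers are the inclusions, and restrictions are multiplication by $p$.
\end{defn}

A morphism $\uM(F)\to\uM(F')$ is the same as a homomorphism $M(F)\to M(F')$ which takes $\gen{F_{\ge m}}$ into $\gen{F'_{\ge m}}$ for all $m$. Forgetting $q$ gives an exact sequence
\begin{equation}\label{Nseq}
0\to\uZ^\ast\to\uN(F)\to\uM(F)^E\to0,
\end{equation}
in which $\uZ^\ast$ is the submodule generated by $\uN(F)(G_0)=\Z$.

\begin{exam}\label{chains}
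Let $T$ be a \emph{chain}, that is, a tree with one leaf, and put $J=\{\ell(x)+1:x\in T\}$. Then $\uM(T)\cong\uB_{J,\emptyset}$ and $\uM(T)^E\cong\uB_{\ov n,J^c}$. If the leaf is the distinguished node, then $\uN(T)\cong\uZ_{J^c}$. The empty pointed tree gives $\uZ^\ast$.
\end{exam}

\begin{rmk}\label{groups}
By \eqref{lattice}, $p^jM(F)$ is spanned by the nodes of depth at least $j$. So if $F$ has $\nu_j$ nodes of depth $j$, then
\[M(F)\cong\bigoplus_{j\ge1}(\Z/p^j)^{\nu_{j-1}-\nu_j}.\]
In particular, the least number of generators is the number of leaves. The torsion subgroup of $\uN(F)(G)$ is defined by $q=0$, so $\uN(F)(G)\cong\Z\oplus M(F^\circ)$.
\end{rmk}

For nodes $x$ and $z$, possibly of different forests, write $x\preceq z$ if there is a map $\theta\colon T_x\to T_z$ which sends $x$ to $z$, preserves parents, and does not lower labels. Equivalently, $\ell(x)\le\ell(z)$ and every child of $x$ is $\preceq$ some child of $z$. This relation is reflexive and transitive, and $x\preceq z$ implies $\delta(x)\le\delta(z)$. The parent map shows that $z\preceq\hat z$.

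\begin{lemma}\label{cut}
Let $x\preceq y$ be siblings in $F$, and let $F'$ be obtained by deleting the edge from $x$ to its parent. There is an isomorphism $\uM(F')\cong\uM(F)$ which fixes the nodes outside $T_x$. The relation $\preceq$ and the depths are the same in $F$ and in $F'$.
\end{lemma}
\begin{proof}
Choose $\theta\colon T_x\to T_y$ as above. Send $z\in T_x$ to $z-\theta(z)$, and fix the other nodes. This respects the relations, because $p(x-y)=0$ in $M(F)$. The inverse sends $z\in T_x$ to $z+\theta(z)$. Both maps are morphisms, since $\theta$ does not lower labels.

The tree under a node changes only if the node is an ancestor of $x$. In that case the new tree includes into the old one, and the old one retracts onto the new one by $\theta$. This proves the last statement.
\end{proof}

\begin{lemma}\label{support}
Let $f\colon\uM(F)\to\uM(F')$ be a morphism and $x\in F$. The set $U_x=\{z\in F':x\preceq z\}$ is closed, and $f(x)\in\gen{U_x}$.
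\end{lemma}
\begin{proof}
It is closed because $z\preceq\hat z$. We use induction on $\delta(x)$. The element $f(x)$ lies in $\gen{F'_{\ge\ell(x)}}$, and for each child $y$ of $x$ we have $f(x)=pf(y)\in\gen{\hat U_y}$. The intersection of $F'_{\ge\ell(x)}$ with all the sets $\hat U_y$ is $U_x$. Now apply \eqref{lattice}.
\end{proof}

Call a tree, pointed or not, \emph{reduced} if no node off the spine is $\preceq$ one of its siblings.

\begin{prop}\label{indec}
If $T$ is a reduced tree, then $\uM(T)$ and $\uM(T)^E$ are indecomposable. If $T$ is a reduced pointed tree, then $\uN(T)$ is indecomposable.
\end{prop}
\begin{proof}
We prove the statement about $\uM(T)$ by induction on $|T|$, together with the following claim.

\smallskip
\noindent\emph{Claim. If $T$ is a reduced pointed tree and $\uM(T)=\uP\oplus\uP'$ with $\ast\in\uP(G)$, then $\uP'=0$.}
\smallskip

Suppose that $\uP'\ne0$. By enlarging $\uP$ we may assume that $\uP'$ is indecomposable, so that its endomorphism ring is local. Since $\ast\in\uP(G)$, the projection
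\[\uM(T)\to\uM(T)/\gen\ast=\bigoplus_y\uM(T_y)\]
is split injective on $\uP'$. Here $y$ runs over the roots of $T^\circ$. Hence some component $\pi_y$ is split injective on $\uP'$. By induction $\uM(T_y)$ is indecomposable, so $\pi_y|_{\uP'}$ is an isomorphism. Its inverse is a morphism $f\colon\uM(T_y)\to\uM(T)$ with $\pi_yf(y)=y$ and $pf(y)=0$.

By Lemma \ref{support}, $f(y)$ is supported on $U_y$. This set contains no descendant of $y$, as their labels are too small. It is closed and contains no sibling of $y$, so it contains no descendant of a sibling. Thus $U_y\cap T_{\hat y}=\{y,\hat y\}$. The image of $f(y)$ in the quotient $M(T_{\hat y})$ of $M(T)$ is therefore $y+c\hat y$ for some $c$. Multiplying by $p$ gives $\hat y\ne0$, a contradiction. This proves the claim for $T$.

Now let $T$ be an unpointed reduced tree with root $\rho$. The root alone has the largest label, so $U_\rho=\{\rho\}$, and every endomorphism preserves $\gen\rho\cong\Z/p$. In a decomposition of $\uM(T)$, the root thus lies in one summand. The claim with $\ast=\rho$ shows that the other is zero. This completes the induction, and the statement for $\uM(T)^E$ follows by duality.

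Finally, suppose that $\uN(T)=\uN'\oplus\uN''$. We may assume that $\uN''(G_0)=0$. Then $\uZ^\ast\subseteq\uN'$. The restriction of $(\phi,q)$ from $G_m$ to $G_0$ is $(0,p^mq)$, so $q=0$ on $\uN''$. By \eqref{Nseq} we get $\uM(T)^E=\uN'/\uZ^\ast\oplus\uN''$, where the elements of $\uN''$ vanish on $\ast$. Applying the claim to the dual decomposition gives $\uN''=0$.
\end{proof}

\begin{prop}\label{iso}
Reduced trees with $\uM(T)\cong\uM(T')$ are isomorphic. Reduced pointed trees with $\uN(T)\cong\uN(T')$ are isomorphic.
\end{prop}
\begin{proof}
We first show that $x\preceq x'\preceq x$ implies $T_x\cong T_{x'}$ when both trees are reduced. The labels of $x$ and $x'$ agree. For a child $y$ of $x$, choose children $y'$ of $x'$ and $y''$ of $x$ with $y\preceq y'\preceq y''$. Then $y''=y$, as $T_x$ is reduced. By symmetry, $y\mapsto y'$ is a bijection between the children, and induction applies.

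An isomorphism $\uM(T)\to\uM(T')$ does not kill the root $\rho$. So $U_\rho$ is non-empty, and being closed it contains the root $\rho'$. By symmetry $\rho\preceq\rho'\preceq\rho$, and hence $T\cong T'$.

An isomorphism $\uN(T)\cong\uN(T')$ may be taken to be the identity at $G_0$, after a change of sign. It then preserves $q$, and by \eqref{Nseq} it yields an isomorphism $\uM(T)\cong\uM(T')$ matching $\ast$ with $\ast'$. The latter matches the spine nodes $x_i=p^i\ast$ and $x_i'=p^i\ast'$. So the spines have equal length, and $x_i\preceq x_i'\preceq x_i$ by Lemma \ref{support}. For a child $y$ of $x_i$ off the spine, we find as before a child $y'$ of $x_i'$ with $y\preceq y'\preceq y$. It is off the spine, since otherwise $y\preceq x_{i-1}'\preceq x_{i-1}$. Hence the branches off the two spines correspond bijectively, and corresponding branches are isomorphic by the first paragraph.
\end{proof}

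\section{Computations for arbitrary fixed point dimensions}\label{comp}
We now connect the two previous sections. Let $s=(s_0,\dots,s_n)$ be any sequence of integers. We write a valley as a pair $(C,h)$, and for $h\ge s_k$ we denote by $[k,h]$ the valley at height $h$ containing $k$. The parent of $[k,h]$ is $[k,h+1]$. The label
\[\ell(C,h)=\max_{k\in C}\,(k+h-s_k)\]
is at least $\max C$, and it increases strictly on passing to the parent. So the valleys of label less than $n$ form a forest $F(s)$, in which $\delta(C,h)=h-\min_{k\in C}s_k$. A valley of label at least $n$ is read as $0$ in $M(F(s))$. We put $\ast=[0,s_0]$, so that the spine consists of the nodes containing $0$.

For an orientable $\alpha$ with walk $s$ as in \eqref{walk}, define the forest $F_\alpha$ by Table \ref{main-tab}. It is regarded as pointed only when $|\alpha|=0$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
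\begin{tabular}{|l|l|l|}
\hline
$|\alpha|$ & $F_\alpha$ & $\uH^\alpha$\\
\hline\hline
odd \& negative & $F(s)$ & $\uM(F_\alpha)$\\ \hline
odd \& positive & $F(s)^\circ$ & $\uM(F_\alpha)$\\ \hline
even \& positive & $F(s)$ & $\uM(F_\alpha)^E$\\ \hline
even \& negative & $F(s)^\circ$ & $\uM(F_\alpha)^E$\\ \hline
zero & $(F(s),\ast)$ & $\uN(F_\alpha)$\\ \hline
\end{tabular}
\vspace{.2cm}
\caption{The Mackey functor $\uH^\alpha$ in orientable degrees.}
\label{main-tab}
\end{table}

\begin{theorem}\label{formula}
For every orientable $\alpha$, the Mackey functor $\uH^\alpha$ is given by Table \ref{main-tab}.
\end{theorem}
\begin{proof}
Put $\epsilon_k=s_k-s_{k-1}$, and let $\uQ$ be the quotient of $\bigoplus_{k=0}^n\uB_k\eta_k$ by the relations
\begin{equation}\label{Qrel}
p^{\epsilon_k^+}\eta_{k-1}=p^{\epsilon_k^-}\eta_k\qquad(1\le k\le n).
\end{equation}
These say precisely that $p^{h-s_k}\eta_k$ depends only on the valley $[k,h]$. The relations of $\uB_k$ at level $G_m$ say that this element vanishes when $k+h-s_k\ge m$. Taken together, they kill the valleys of label at least $m$. Hence $\eta_k\mapsto[k,s_k]$ and $[k,h]\mapsto p^{h-s_k}\eta_k$ are inverse isomorphisms between $\uQ$ and $\uM(F(s))$, and $\eta_0$ corresponds to $\ast$.

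If $|\alpha|$ is odd, apply Proposition \ref{descent} to $\beta=\alpha-1$, for which $e_k=\epsilon_k$ when $k\ge1$. The cokernel of $\partial$ is $\uQ$ if $|\alpha|<0$, and it is $\uQ/\gen{\eta_0}\cong\uM(F(s)^\circ)$ if $|\alpha|>0$.

If $|\alpha|$ is even, take $\beta=\alpha$, so that $\epsilon_k=1-e_k$. An element $\sum c_k\xi_k$ at level $G_m$ lies in $\ker\partial$ if and only if $c_k\xi_k$ and $c_{k+1}\xi_{k+1}$ have the same image $z_k\eta_k$ in $\uB_k(G_m)\eta_k$, for all $k<n$. Put $z_n=0$. For $k\ge1$ we have $c_k=z_k$ if $e_k>0$, and $c_k=z_{k-1}$ if $e_k\le0$. Eliminating these $c_k$ leaves the equations
\[z_{k-1}=p^{e_k}z_k\quad(e_k>0),\qquad z_k=p^{-e_k}z_{k-1}\quad(e_k\le0).\]
Set $\phi(\eta_k)=p^{k-m}z_k\in\Q/\Z$. The equations become
\[\phi(\eta_{k-1})=p^{e_k-1}\phi(\eta_k)\quad(e_k>0),\qquad\phi(\eta_k)=p^{1-e_k}\phi(\eta_{k-1})\quad(e_k\le0).\]
By \eqref{Qrel}, they say that $\phi$ is a homomorphism $\uQ(G_m)\to\Q/\Z$.

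It remains to account for $c_0$. If $e_0>0$, then $c_0=z_0$ and there is no further condition. If $e_0<0$, the condition is $\phi(\eta_0)=0$. If $e_0=0$, then $c_0$ is an integer lifting $z_0$, or equivalently $q=p^{-m}c_0$ is a rational number lifting $\phi(\eta_0)$. Transfer multiplies the coordinates $c_k$ by $p$ and raises $m$ by one, so it fixes $\phi$ and $q$. Restriction multiplies $\phi$ and $q$ by $p$. This gives the last three rows.
\end{proof}

In a general forest, the relation $\preceq$ involves the entire trees under the two nodes. For siblings in the forest of a walk, it is decided by two numbers.

\begin{lemma}\label{siblings}
For siblings $x,y$ in $F(s)$, we have $x\preceq y$ if and only if $\delta(x)\le\delta(y)$ and $\ell(x)\le\ell(y)$. If $x$ lies to the left of $y$, then $\delta(x)\le\delta(y)$ implies $\ell(x)<\ell(y)$.
\end{lemma}
\begin{proof}
The two inequalities are clearly necessary. Write $x=(C,h)$ and $y=(D,h)$. For sufficiency it is enough to find $j\in D$ such that
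\[s_j\le s_k\quad\text{and}\quad j-s_j\ge k-s_k\qquad\text{for all }k\in C,\]
for then $\theta[k,h']=[j,h']$ is defined on $T_x$, preserves parents, and does not lower labels.

Suppose that $C$ lies to the left of $D$ and $\delta(x)\le\delta(y)$. Choose $j\in D$ minimizing $s_j$. The first inequality holds, and the second holds strictly since $j>k$. This also proves the last statement. Suppose that $C$ lies to the right of $D$ and $\ell(x)\le\ell(y)$. Choose $j\in D$ maximizing $j-s_j$. The second inequality holds, and the first follows since $j<k$.
\end{proof}

\begin{defn}\label{prune}
The \emph{pruned forest} of $\alpha$ is obtained from $F_\alpha$ by deleting the edge from $x$ to its parent, for every $x$ off the spine which has a sibling $y$ with $\delta(x)\le\delta(y)$ and $\ell(x)\le\ell(y)$. Recall that the spine of $F_\alpha$ is empty unless $|\alpha|=0$. When $|\alpha|=0$, let $T_0$ be the pointed tree containing $\ast$, which is empty if $\ast=0$. Let $T_1,\dots,T_r$ be the unpointed trees of the pruned forest.
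\end{defn}

\begin{theorem}\label{decomp}
For every orientable $\alpha$,
\[\uH^\alpha\cong\begin{cases}
\uM(T_1)\oplus\dots\oplus\uM(T_r)&\text{if $|\alpha|$ is odd,}\\
\uM(T_1)^E\oplus\dots\oplus\uM(T_r)^E&\text{if $|\alpha|\ne0$ is even,}\\
\uN(T_0)\oplus\uM(T_1)^E\oplus\dots\oplus\uM(T_r)^E&\text{if $|\alpha|=0$.}
\end{cases}\]
The summands are indecomposable. They are unique up to order and isomorphism, and so are the trees.
\end{theorem}
\begin{proof}
By Lemma \ref{siblings}, $\preceq$ is a partial order on the children of any node, and we detach exactly the non-maximal children off the spine. Each of these is $\preceq$ a maximal sibling, which is never detached. We may therefore delete the edges one at a time using Lemma \ref{cut}, since $\preceq$ does not change along the way. In the pointed case the isomorphisms fix $\ast$, and so induce isomorphisms on $\uN$. The formula now follows from Theorem \ref{formula}. The resulting trees are reduced, so the summands are indecomposable by Proposition \ref{indec}.

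A finite indecomposable Mackey functor has a local endomorphism ring. So the Krull--Schmidt argument matches and cancels the finite summands of any two decompositions into indecomposables. At most one summand remains on each side, because $\uH^\alpha(G_0)$ is $0$ or $\Z$ and a summand vanishing at $G_0$ is finite. The trees are then determined by Proposition \ref{iso}.
\end{proof}

\begin{cor}\label{standard}
For orientable $\alpha$, the Mackey functor $\uH^\alpha$ is a direct sum of ones of the form $\uZ_I$ and $\uB_{J,I}$ if and only if $T_1,\dots,T_r$ are chains and, when $|\alpha|=0$, the tree $T_0$ equals its spine.
\end{cor}
\begin{proof}
The condition is sufficient by Example \ref{chains}. If it fails, some indecomposable summand has a non-cyclic value at $G$, by Remark \ref{groups}. By uniqueness, this cannot happen in a sum of Mackey functors with cyclic values.
\end{proof}

\begin{mysubsection}{The range of the inductive formula}
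Let $\alpha'\in RO(G)$ be the pullback of $\alpha^{C_p}\in RO(G/C_p)$, and put $\uPhi=\uH^{\alpha'}$. By \cite[Lemma 4.1]{BG21}, this is the pullback Mackey functor $\Phi_p^\ast\big(\uH^{\alpha^{C_p}}_{C_{p^{n-1}}}(S^0;\uZ)\big)$ which appears in their formulas. The degree $\alpha'$ has the same walk as $\alpha$, and $|\alpha'|=d_1$. So $\uH^\alpha\cong\uPhi$ when $d_0$ and $d_1$ have the same sign or both vanish, as is known from \cite{BG21}. If $d_1=0\ne d_0$, then $\uPhi$ is infinite and $\uH^\alpha$ is finite, so $\uPhi$ is not a summand. The six remaining cases are governed by two conditions on the walk.
\begin{itemize}
\item[(D)] There is $k\in\ov n$ such that $s_k\le k-n$, and $s_j\le0$ for all $j<k$.
\item[(U)] There is $k\in\ov n$ such that $s_k\ge n$, and $s_j\ge j$ for all $j<k$.
\end{itemize}
\end{mysubsection}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|l|}
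\hline
Case & Formula for $\uH^\alpha$ & Condition & The case $k=1$\\
\hline\hline
even, $d_0<0<d_1$ & $\uPhi$ & (D) & $d_1\ge2n$\\ \hline
even, $d_0=0<d_1$ & $\uZ^\ast\oplus\uPhi$ & (D) & $d_1\ge2n$\\ \hline
odd, $d_1<0<d_0$ & $\uPhi$ & (D) & $d_1\le3-2n$\\ \hline
even, $d_1<0<d_0$ & $\uB_0\oplus\uPhi$ & (U) & $d_1\le2-2n$\\ \hline
even, $d_1<0=d_0$ & $\uZ\oplus\uPhi$ & (U) & $d_1\le2-2n$\\ \hline
odd, $d_0<0<d_1$ & $\uB_0\oplus\uPhi$ & (U) & $d_1\ge2n+1$\\ \hline
\end{tabular}
\vspace{.2cm}
\caption{The inductive formulas. The last column is the hypothesis in \cite[Table 4.1]{BG21}.}
\label{ind-tab}
\end{table}

\begin{theorem}\label{sharp}
In each row of Table \ref{ind-tab}, the formula holds if and only if the stated condition holds.
\end{theorem}
\begin{proof}
Write $F=F(s)$, and let $b$ be the number of nodes in its spine. We have $b=0$ if and only if $\ell[0,0]\ge n$, which is (D). We have $b=n$ if and only if $\ell[0,n-1]\le n-1$, that is, $s_j\ge j$ throughout the valley $[0,n-1]$. Such a valley cannot contain $n$, and the first index $k$ after it satisfies (U). Conversely, (U) confines this valley to the indices $j<k$. So $b=n$ is equivalent to (U).

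By Theorem \ref{formula}, the values of $\uPhi$ in the six rows are
\[\uM(F)^E,\quad\uM(F)^E,\quad\uM(F),\quad\uM(F^\circ)^E,\quad\uM(F^\circ)^E,\quad\uM(F^\circ).\]
Note that $|M(F)|=p^b|M(F^\circ)|$. Comparing the orders of the torsion subgroups at $G$, the formula forces $b=0$ in the first three rows, and $b=n$ in the fourth and sixth. In the fifth row, $q$ ranges over $p^{-b}\Z$ on $\uN(F)(G)$, so the restriction to $G_0$ has image of index $p^{n-b}$. The formula again forces $b=n$.

Conversely, if $b=0$, then $F=F^\circ$ and $\uN(F)=\uZ^\ast\oplus\uM(F)^E$. This gives the first three rows. If $b=n$, the spine has labels $0,\dots,n-1$ and spans a copy of $\uB_0$. The group $M(F)$ is a $\Z/p^n$-module and $\Z/p^n$ is self-injective, so there is a homomorphism $f\colon M(F)\to\Z/p^n$ with $f(\ast)=1$. A node $x$ is killed by $p^{n-\ell(x)}$, so $f(x)$ is divisible by $p^{\ell(x)}$. Thus $f$ is a retraction of Mackey functors, and $\uM(F)\cong\uB_0\oplus\uM(F^\circ)$ with $\ast=(1,0)$. The last three rows follow by Example \ref{chains}.
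\end{proof}

For instance, an even degree satisfies (D) whenever $d_1,\dots,d_k$ are positive and $d_1+\dots+d_k\ge2n$ for some $k$. No single fixed point dimension needs to be large.

\section{Classification of the non-trivial extensions}\label{ext}
We now decide which trees occur in Theorem \ref{decomp}. Call a node $x$ a \emph{corner} if it has no child of label $\ell(x)-1$. Every leaf is a corner.

\begin{defn}\label{admissible}
A tree, pointed or not, is \emph{admissible} if the children of each node can be ordered, with the child on the spine first if there is one, so that whenever $x$ precedes its sibling $y$,
\begin{enumerate}
\item $\ell(x)<\ell(y)$,
\item $\delta(x)>\delta(y)$, unless $x$ is on the spine,
\item $\ell(z)+2\le\ell(z')$ for every corner $z\in T_x$ and every $z'\in T_y$.
\end{enumerate}
For a pointed tree we also require that no node other than $\ast$ has label $0$.
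\end{defn}

By (1) and (2), admissible trees are reduced. List the nodes of an admissible tree recursively, by listing the trees under the children of a node in order and then the node itself. Let $z_1,\dots,z_t$ be the corners in this order. The corners in any $T_x$ are consecutive. Moreover,
\begin{equation}\label{gap}
\ell(z_{i+1})\ge\ell(z_i)+2.
\end{equation}
Indeed, this follows from the definition of a corner if $z_i$ is a descendant of $z_{i+1}$, and from (3) otherwise.

\begin{theorem}\label{list}
The trees in Theorem \ref{decomp} are admissible. Conversely, each of $\uM(T)$ and $\uM(T)^E$ for an admissible tree $T$, and $\uN(T)$ for an admissible pointed tree $T$, is indecomposable and is isomorphic to $\uH^\alpha$ for some orientable $\alpha$. Within each family, the Mackey functor determines $T$.
\end{theorem}
\begin{proof}
Order siblings in the pruned forest from left to right. A child on the spine contains $0$, so it comes first. Pruning preserves depths by Lemma \ref{cut}. It preserves the set of corners, since each node with children retains a child of largest label.

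Let $x$ precede its sibling $y$ in the pruned forest. If $\ell(x)\ge\ell(y)$, then $\delta(x)>\delta(y)$ by Lemma \ref{siblings}, and $y$ would have been detached. This proves (1). If (2) failed, then $x$ would have been detached. For (3), let $z=(C,h)$ be a corner, and choose $k\in C$ with $\ell(z)=k+h-s_k$. If $s_k<h$, the child $[k,h-1]$ would have label $\ell(z)-1$. Hence $\ell(z)=k\in C$. On the other hand, the label of any valley is at least each of its indices, and the intervals of $x$ and $y$ are separated by at least one index. This proves (3). Lastly, only $[0,s_0]$ can have label $0$.

For the converse, it suffices to find a sequence $s$ with $F(s)\cong T$. Indeed, after adding a constant, any sequence is the walk of an odd degree and of an even degree, and $|\alpha|$ may be chosen freely within its parity. We then use the first, third or fifth row of Table \ref{main-tab}. A constant sequence gives the empty tree, so let $T$ have a root $\rho$. Choose a function $h\colon T\to\Z$ with $h(\hat x)=h(x)+1$, and put $k_i=\ell(z_i)$. Let $z_i\vee z_{i+1}$ be the lowest node whose tree contains both $z_i$ and $z_{i+1}$. Define
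\[s_k=\begin{cases}
h(z_i)&\text{if }k=k_i,\\
h(z_i\vee z_{i+1})&\text{if }k_i<k<k_{i+1},\\
h(\ast)&\text{if $k<k_1$ and $T$ is pointed,}\\
h(\rho)+1&\text{otherwise.}
\end{cases}\]
In the pointed case $z_1\in T_\ast$, so $h(\ast)\ge h(z_1)$.

A valley at height greater than $h(\rho)$ contains $n$, so it is not a node. Every valley at a height $h\le h(\rho)$ contains some $k_i$. By \eqref{gap} there is an index strictly between $k_i$ and $k_{i+1}$. Hence, for $i\le j$, the indices $k_i$ and $k_j$ lie in one such valley if and only if $z_i,\dots,z_j$ lie in $T_x$ for a single node $x$ of height $h$. This identifies these valleys with the nodes of $T$, compatibly with parents.

An index of a valley which is not among the $k_i$ contributes less to the label than the next $k_i$, which lies in the same valley. So the valley corresponding to $x$ has label
\[\max\{\ell(z)+h(x)-h(z):z\in T_x\text{ a corner}\}.\]
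Every term is at most $\ell(x)$. Equality is reached by descending from $x$ through children whose label drops by one, until a corner is met. Thus $F(s)\cong T$. In the pointed case $[0,s_0]$ corresponds to $\ast$. This is clear if $k_1>0$, and if $k_1=0$ then $z_1=\ast$ by admissibility.

The remaining statements are Propositions \ref{indec} and \ref{iso}.
\end{proof}

\begin{cor}\label{rank}
Let $n\ge2$. The value at $G$ of a finite indecomposable summand in an orientable degree is generated by $\lfloor n/2\rfloor$ elements, and this bound is attained.
\end{cor}
\begin{proof}
By Remark \ref{groups} we have to count leaves. If there are $r\ge2$ leaves, their labels lie between $0$ and $n-2$, so $2r\le n$ by \eqref{gap}.

For $r=\lfloor n/2\rfloor$, take nodes $x_0,\dots,x_{2r-1}$ with $\ell(x_i)=i$. Let $x_0$ be the only child of $x_1$, and let $x_{2i-1},x_{2i}$ be the children of $x_{2i+1}$ for $1\le i<r$. The corners are the $r$ leaves $x_{2i}$, and $\delta(x_{2i-1})=i$. So this tree is admissible. Its group is $\Z/p^{r+1}\oplus(\Z/p)^{r-1}$.
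\end{proof}

\begin{exam}\label{cp4}
Let $n=4$ and $\alpha=-1-3\lambda_0+3\lambda_1-3\lambda_2+3\lambda_3$. The walk is $0,2,1,3,2$, and $F_\alpha$ is the tree just constructed, with $r=2$. Use the generators $x_0,x_2-x_1$ at $G_4$, and $x_0,x_2$ at $G_3$. The indecomposable Mackey functor $\uH^\alpha$ vanishes at $G_0$, and its other levels are
\[
\xymatrix{
\Z/p^3\oplus\Z/p\ar@/_1pc/[d]_{\left[\begin{smallmatrix}1&-p\\0&1\end{smallmatrix}\right]}\\
\Z/p^2\oplus\Z/p\ar@/_1pc/[d]_{\left[\begin{smallmatrix}1&0\end{smallmatrix}\right]}\ar@/_1pc/[u]_{\left[\begin{smallmatrix}p&p^2\\0&0\end{smallmatrix}\right]}\\
\Z/p^2\ar@/_1pc/[d]_{1}\ar@/_1pc/[u]_{\left[\begin{smallmatrix}p\\0\end{smallmatrix}\right]}\\
\Z/p\ar@/_1pc/[u]_{p}}
\]
\end{exam}

\begin{cor}\label{small}
Up to isomorphism, the number of indecomposable summands in orientable degrees which are not of the form $\uZ_I$ or $\uB_{J,I}$ is zero for $n\le2$, one for $n=3$, and nine for $n=4$.
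\end{cor}
\begin{proof}
By Example \ref{chains} and Remark \ref{groups}, such summands come from pointed chains in which $\ast$ is not the leaf, and from trees with at least two leaves. In the first case the labels form a subset of $\{1,\dots,n-1\}$ with a marked non-minimal element. There are $0$, $1$ and $5$ of these for $n\le2$, $n=3$ and $n=4$.

The second case requires $n\ge4$. For $n=4$, the root has label $3$, its second child is a leaf of label $2$, and its first branch is a chain with labels $\{0\}$ or $\{0,1\}$. Both are admissible as pointed trees, where $\ast$ must be the node of label $0$. Only the second is admissible as an unpointed tree. It gives Example \ref{cp4} and its dual, and these are not isomorphic because only the dual has injective transfers. The total is $5+2+2=9$.
\end{proof}

For $n=3$, the degree $2\lambda_1-2\lambda_0$ has walk $0,-1,0,1$. Its forest is the chain with labels $1,2$, pointed at the root. So the one summand in Corollary \ref{small} is the extension found in \cite[\S 5]{BG21}.

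\begin{mysubsection}{Non-orientable degrees at the prime $2$}\label{primetwo}
Let $p=2$, let $\sigma$ be the sign representation, and put $K=G_{n-1}$. It is enough to treat even $|\alpha|$. Indeed, for odd $|\alpha|\ne1$, Anderson duality gives $\uH^\alpha\cong(\uH^{3-\lambda_0-\alpha})^E$ (see \cite{Zen17} and \cite[\S 2]{BG21}). For $|\alpha|=1$ we have $\uH^\alpha\cong\uH^{\alpha+\lambda_0}$, since $S(\lambda_0)$ is a free complex of dimension one.

For a $\uZ$-module $\uX$ with trivial Weyl actions, define $\tau\uX$ as follows. At the subgroups of $K$ it agrees with $\uX$, except that $g$ acts by $-1$. At $G$ it is $\uX(K)/\res\uX(G)$. The transfer from $K$ is the projection, and the restriction to $K$ is zero. The functor $\tau$ is additive.
\end{mysubsection}

\begin{prop}\label{two}
Let $\alpha$ be non-orientable with $|\alpha|$ even. Let $\bigoplus_i\uP_i$ be the decomposition of $\uH^{\alpha+\sigma-1}$ in Theorem \ref{decomp}. Then
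\[\uH^\alpha\cong\bigoplus_i\tau\uP_i\ \oplus\ \uB_{n-1}^{\oplus c},\]
where $c+\sum_i\dim_{\mathbb F_2}\tau\uP_i(G)$ is the number of leaves of $F_{\alpha-\sigma}$. The non-zero summands are indecomposable.
\end{prop}
\begin{proof}
For every $\gamma$, the cofibre sequence $G/K_+\to S^0\to S^\sigma$ gives an exact sequence
\[\uH^\gamma(G)\xrightarrow{\res}\uH^\gamma(K)\xrightarrow{\tr}\uH^{\gamma+1-\sigma}(G)\xrightarrow{a_\sigma}\uH^{\gamma+1}(G)\xrightarrow{\res}\uH^{\gamma+1}(K).\]
Here $\uH^\gamma$ and $\uH^{\gamma+1-\sigma}$ are identified at the subgroups of $K$, and this identification changes the action of $g$ by a sign.

Transfers are injective in even orientable degrees by Theorem \ref{formula}. Taking $\gamma=\alpha$, we see that the restriction from $G$ vanishes in $\uH^\alpha$. Taking $\gamma=\alpha-1$ then gives $\uH^\alpha(G)\cong M(F_{\alpha-\sigma})/2$, a vector space whose dimension is the number of leaves. Taking $\gamma=\alpha+\sigma-1$ identifies $\tau\uH^{\gamma}$ with the submodule of $\uH^\alpha$ generated by the levels below $G$. A linear complement at $G$ supplies the copies of $\uB_{n-1}$.

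It remains to show that a splitting of $\tau\uP$, for $\uP=\uP_i$, comes from a splitting of $\uP$. Regard $\uP(K)$ as a subgroup of $\uP(G)$ by the transfer, so that restriction is multiplication by $2$. Its index is at most $2$, since only the root of a tree can have label $n-1$. A splitting of $\tau\uP$ gives a splitting of $\uP$ below $G$, say $\uP(K)=A_1\oplus A_2$, such that $2\uP(G)=W_1\oplus W_2$ with $2A_j\subseteq W_j\subseteq A_j$. If $\uP(G)=\uP(K)$, this already splits $\uP$. Otherwise, as $2\uP(G)/2\uP(K)$ has order at most $2$, we may assume that $W_2=2A_2$. Choose $v\in\uP(G)\setminus\uP(K)$, and alter it by an element of $A_2$ so that $2v\in A_1$. Then $\uP(G)=(A_1+\Z v)\oplus A_2$ extends the splitting to $G$. As $\uP$ is indecomposable, one of the two summands is zero.
\end{proof}

\end{document}
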